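\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\gh}{\mathfrak{h}}
\newcommand{\ggo}{\mathfrak{g}}
\newcommand{\Ph}{P_{\mathfrak{h}}}
\newcommand{\ex}[1]{\mathrm{e}^{#1}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}

\begin{center}
{\large\bf T-duality for Arbitrary Gaugings and Sharp Bogomol'nyi-like\\[3pt]
Bounds in the Homogeneous sine-Gordon Models}\\[10pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We study the massive integrable field theories defined by an asymmetric gauged Wess-Zumino-Witten action for a coset $G/H$ with a potential. Any two anomaly free gaugings that differ by an automorphism of $H$ are shown to be related off-shell by an explicit canonical transformation. The group $H$ need not have a $U(1)$ factor, and the automorphism need not be a product of reflections. In particular, all the gaugings and phases of a Homogeneous sine-Gordon model are classically T-dual. In duality invariant variables we then find the exact minimum of the energy of these models at fixed $U(1)^r$ charge, for every compact simple Lie group, all couplings and all charges. It is given by a Bogomol'nyi-like bound with one term for each simple root, and we construct solutions that saturate it. The solitons associated with the simple roots are proved to be the unique minimisers for their charges, up to symmetries, and to be orbitally stable. The bound was previously available only for $G=SU(2)$, the complex sine-Gordon model.
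\end{abstract}

\section{Introduction.}

A duality is particularly useful when it supplies variables in which a hard question has a simple answer. For two-dimensional sigma models the standard example is T-duality, a canonical transformation between two theories that identifies their Hamiltonians~\cite{BUSCHER}. Since it trades Noether charges for boundary values of the fields, it can turn the stability problem for a non-topological soliton into a problem about kinks.

This was exploited by Miramontes in~\cite{MIR} for the integrable theories obtained by adding a potential to the gauged Wess-Zumino-Witten (WZW) action of a coset $G/H$~\cite{HSG,BPS}. Their actions $S^{\{\tau\}}$ are labelled by an automorphism $\tau$ of $H$ that specifies the gauging. Extending the axial-vector duality of conformal cosets~\cite{KIR}, he showed that each $U(1)$ factor of $H$ gives an off-shell duality that multiplies $\tau$ by a reflection. For the Homogeneous sine-Gordon (HSG) models, where $G$ is compact and simple and $H=U(1)^r$ is a maximal torus, this relates all the phases of a given model. For $G=SU(2)$, the complex sine-Gordon (CSG) model, he also found Bogomol'nyi-like bounds saturated by the solitons.

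The purpose of this paper is to remove the restrictions in both results. The duality of~\cite{MIR} says nothing when $H$ is semisimple, and even for a torus the admissible reflections do not always connect all the gaugings. This led to the suggestion that there might be two inequivalent HSG theories for $SU(n)$, $n\geq5$, and for $E_6$~\cite{MIR2}. On the other hand, Bars and Sfetsos had observed in the conformal case that the equations of motion do not depend on $\tau$ in the gauge $A_\pm=0$~\cite{BS}. Hoare and Tseytlin later found that $\tau$ drops out of the massive action in light-cone gauge, and hence out of the perturbative $S$-matrix~\cite{HT}. We turn these observations into an explicit canonical transformation between $S^{\{\tau\}}$ and $S^{\{\tau'\}}$, for any $H$, $\tau$ and $\tau'$, with its boundary terms under control.

Our main result concerns the bounds. In the variables left invariant by the duality, the charge of an HSG configuration is a set of angles $\varphi_j\in[0,\pi)$, one for each simple root $\alpha_j$. We will prove that the energy $E$ and the invariant mass $M$ of every finite energy configuration satisfy
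\begin{equation}
E\;\geq\;M\;\geq\;M(\varphi)\equiv\sum_{j=1}^r\frac{2k}{\pi\alpha_j^2}\,m_{\alpha_j}\sin\varphi_j\,,
\label{Main}
\end{equation}
where $k$ is the level and $m_{\alpha_j}$ is the mass of the fundamental particle associated with $\alpha_j$. We will also prove that both equalities are attained for every $\varphi$, and that the solitons associated with the simple roots are non-linearly stable. All this holds for every $G$, every gauging and every phase, with arbitrary values of the couplings.

This solves the problem posed at the end of~\cite{MIR}. The closest earlier result is due to Fern\'andez-Pousa and Miramontes~\cite{FPM}, who constructed a soliton for each positive root and showed that it is at least as heavy as a set of simple root solitons with the same total charge. That is a comparison between particular solutions, whereas~\eqref{Main} applies to the whole phase space. The description of the charges of related theories as kink charges was developed in~\cite{HM}, and the extension of the CSG bounds to other non-abelian Toda models was raised, and left open, in~\cite{GSZ}. To our knowledge, no bound of this kind has been established for the HSG models with $r>1$.

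The paper is organised as follows. In section~\ref{Models} we describe the theories and their phase spaces. The duality transformation is constructed in section~\ref{Off} and restricted to solutions in section~\ref{On}. Section~\ref{Examples} contains examples. In section~\ref{HSGsec} we derive the bound, construct the solutions that saturate it, and prove stability. Our conclusions are in section~\ref{Conclu}. The whole discussion is classical.

\section{The integrable theories.}
\label{Models}

Let $H$ be a closed connected subgroup of a Lie group $G$, and let $(\ ,\ )$ be an invariant bilinear form that is non-degenerate on both Lie algebras $\ggo$ and $\gh$. Its sign is opposite to that in~\cite{MIR}, so that $|X|^2=(X,X)$ is positive for compact $G$. We write $\Ph$ for the orthogonal projector on $\gh$, and $X^\perp=X-\Ph X$. An automorphism $\tau$ of the group $H$ is admissible, or anomaly free, if its action on $\gh$ preserves the form. For each such $\tau$ the action is~\cite{HSG,MIR}
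\begin{align}
S^{\{\tau\}}=kS_{\rm WZW}[h]+\frac{k}{\pi}\int d^2x\,\Bigl(&(A_+,\partial_-h\,h^{-1})-(\tau A_-,h^{-1}\partial_+h)\nonumber\\
&-(h^{-1}A_+h,\tau A_-)+(A_+,A_-)-V(h)\Bigr).
\label{Action}
\end{align}
Here $h\in G$, $A_\pm\in\gh$, $x_\pm=t\pm x$, and the kinetic term of $S_{\rm WZW}$ is $\frac1{2\pi}(h^{-1}\partial_+h,h^{-1}\partial_-h)$. The potential is
\begin{equation}
V(h)=(\Lambda_+,\Lambda_-)-(\Lambda_+,h^{-1}\Lambda_-h)\,,
\label{Pot}
\end{equation}
where $\Lambda_\pm$ are constant and commute with $H$. They lie in $\ggo$ or, for the theories associated with a symmetric space $F/G$, in the complement of $\ggo$ in the Lie algebra of $F$. In this section and the next we only use that $V$ is invariant under left and right multiplication by~$H$.

The canonical formalism is standard~\cite{CAN}. Define
\begin{equation}
J_+=h^{-1}\partial_+h+h^{-1}A_+h-\tau A_-\,,\qquad
J_-=-\partial_-h\,h^{-1}+h(\tau A_-)h^{-1}-A_+\,.
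\end{equation}
The momentum conjugate to $h^{-1}\partial_th$, without the contribution of the Wess-Zumino term, is $\frac{k}{4\pi}(J_+-h^{-1}J_-h)$. The other combination of the currents is fixed by
\begin{equation}
\partial_xh=hJ_++J_-h\,.
\label{Kin}
\end{equation}
Thus, the triples $(h,J_+,J_-)$ that obey~\eqref{Kin} form the phase space $\cal P$ of the ungauged WZW model, whose symplectic density is
\begin{equation}
\Omega=\frac{k}{4\pi}\Bigl(\delta J_+\wedge h^{-1}\delta h-\delta J_-\wedge\delta h\,h^{-1}\Bigr).
\label{Symp}
\end{equation}
For Lie algebra valued one-forms on $\cal P$, the product $X\wedge Y=-Y\wedge X$ takes the value $(X_1,Y_2)-(X_2,Y_1)$ on a pair of variations.

With $A_x=A_+-A_-$, the Legendre transform of~\eqref{Action} gives the Hamiltonian density
\begin{equation}
{\cal H}=\frac k\pi\Bigl(\tfrac14|J_+|^2+\tfrac14|J_-|^2+(A_+,J_-)+(\tau A_-,J_+)+\tfrac12|A_x|^2+V\Bigr).
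\end{equation}
Varying $A_\pm$ we get
\begin{equation}
\Ph J_+=\tau A_x\,,\qquad \Ph J_-=-A_x\,.
\label{Constr}
\end{equation}
These equations determine $A_x$ and leave the first class constraints $\Ph J_-+\tau^{-1}\Ph J_+=0$, which define a surface ${\cal C}_\tau\subset\cal P$. On it,
\begin{equation}
{\cal H}=\frac{k}{4\pi}\Bigl(|J_+^\perp|^2+|J_-^\perp|^2+4V\Bigr),\qquad
P_\pm=\frac{k}{2\pi}\int dx\,\Bigl(|J_\pm^\perp|^2+2V\Bigr),
\label{Energy}
\end{equation}
where $P_\pm$ are the light-cone momenta, $E=(P_++P_-)/2$ and $M^2=P_+P_-$.

Finally, a pair $(\gamma_L,\gamma_R)$ of $H$-valued functions of $x$ acts on $\cal P$ by
\begin{gather}
h\to\gamma_Lh\gamma_R^{-1},\nonumber\\
J_+\to\gamma_RJ_+\gamma_R^{-1}-\partial_x\gamma_R\,\gamma_R^{-1},\qquad
J_-\to\gamma_LJ_-\gamma_L^{-1}+\partial_x\gamma_L\,\gamma_L^{-1}.
\label{Pairs}
\end{gather}
This preserves~\eqref{Kin}, $|J_\pm^\perp|^2$ and $V$. It also preserves $\Omega$ if the pair does not depend on the fields. The gauge transformations of $S^{\{\tau\}}$ are the pairs $(\gamma,\tau(\gamma))$.

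\section{Off-shell T-duality.}
\label{Off}

Fix a point $x_0$, and associate with each element of ${\cal C}_\tau$ the Wilson line $W(x)\in H$ defined by $\partial_xW=-A_xW$ and $W(x_0)=1$. As in the construction of classical parafermions~\cite{BCR}, we use it to dress the fields,
\begin{equation}
(h,J_+,J_-)=\bigl(W,\tau(W)\bigr)\cdot(g,u_+,u_-)\,.
\label{Dress}
\end{equation}
Then~\eqref{Kin} and~\eqref{Constr} are equivalent to
\begin{equation}
\partial_xg=gu_++u_-g\,,\qquad \Ph u_\pm=0\,.
\label{Red}
\end{equation}
Hence ${\cal C}_\tau$ is parametrised by a solution of~\eqref{Red} and an arbitrary $W$ with $W(x_0)=1$. These data do not involve $\tau$. For any other admissible $\tau'$ we define $D_{\tau'\tau}:{\cal C}_\tau\to{\cal C}_{\tau'}$ by keeping them fixed. It is the transformation~\eqref{Pairs} with $\gamma_L=1$ and $\gamma_R=\tau'(W)\tau(W)^{-1}$, so that
\begin{equation}
h^{\rm D}=h\,\tau(W)\,\tau'(W)^{-1},\qquad A_x^{\rm D}=A_x\,.
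\label{Dual}
\end{equation}
By construction, $D_{\tau'\tau}$ is a bijection, it preserves the energy and momentum densities, and $D_{\tau''\tau'}D_{\tau'\tau}=D_{\tau''\tau}$. It intertwines the gauge transformations with $\gamma(x_0)=1$, which act on the data just by $W\to\gamma W$.

We now show that it is canonical. Set
\[
\eta=W^{-1}\delta W,\quad \tilde\eta=\tau\eta,\quad \xi=g^{-1}\eta g,\quad \theta=g^{-1}\delta g,\quad \bar\theta=\delta g\,g^{-1}.
\]
Substituting~\eqref{Dress} in~\eqref{Symp} gives
\begin{align}
\frac{4\pi}{k}\,\Omega={}&\bigl(\delta u_++[\tilde\eta,u_+]-\partial_x\tilde\eta\bigr)\wedge\bigl(\theta+\xi-\tilde\eta\bigr)\nonumber\\
&-\bigl(\delta u_-+[\eta,u_-]+\partial_x\eta\bigr)\wedge\bigl(\bar\theta+\eta-g\tilde\eta g^{-1}\bigr).
\label{Expand}
\end{align}
The terms $(\delta u_++[\tilde\eta,u_+])\wedge\tilde\eta$ and $(\delta u_-+[\eta,u_-])\wedge\eta$ vanish because $u_\pm\in\gh^\perp$. The combination $\partial_x\tilde\eta\wedge\tilde\eta-\partial_x\eta\wedge\eta$ vanishes because $\tau$ is admissible. To deal with the rest, notice that~\eqref{Red} implies
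\begin{gather*}
g^{-1}\delta u_-g=\partial_x\theta+[u_+,\theta]-\delta u_+\,,\qquad
g\,\delta u_+g^{-1}=\partial_x\bar\theta-[u_-,\bar\theta]-\delta u_-\,,\\
g^{-1}\bigl(\partial_x\eta+[\eta,u_-]\bigr)g=\partial_x\xi+[u_+,\xi]\,,
\end{gather*}
and that the invariance of the form gives $[X,u]\wedge Y+[u,Y]\wedge X=0$. Therefore,
\begin{align*}
\bigl([\tilde\eta,u_+]-\partial_x\tilde\eta\bigr)\wedge\theta+g^{-1}\delta u_-g\wedge\tilde\eta&=\partial_x(\theta\wedge\tilde\eta)\,,\\
g\,\delta u_+g^{-1}\wedge\eta-\bigl([\eta,u_-]+\partial_x\eta\bigr)\wedge\bar\theta&=\partial_x(\bar\theta\wedge\eta)\,,\\
\bigl([\tilde\eta,u_+]-\partial_x\tilde\eta\bigr)\wedge\xi+g^{-1}\bigl([\eta,u_-]+\partial_x\eta\bigr)g\wedge\tilde\eta&=\partial_x(\xi\wedge\tilde\eta)\,,
\end{align*}
and~\eqref{Expand} becomes
\begin{equation}
\frac{4\pi}{k}\,\Omega=\delta u_+\wedge\theta-\delta u_-\wedge\bar\theta+\partial_x\Bigl(\bar\theta\wedge\eta+(\theta+\xi)\wedge\tau\eta\Bigr).
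\end{equation}
Only the last term depends on $\tau$, so that
\begin{equation}
D_{\tau'\tau}^{\,*}\Omega-\Omega=\frac{k}{4\pi}\,\partial_x\Bigl((\theta+\xi)\wedge(\tau'-\tau)\eta\Bigr).
\label{Canon}
\end{equation}
Thus, on any interval, the symplectic form is preserved up to an explicit boundary term, which vanishes when the values of $W$ at the end points are held fixed.

There is also a formulation with no boundary terms. Call a smooth functional on $\cal P$ neutral if it depends on the fields in a bounded interval and is invariant under all the pairs~\eqref{Pairs}. On ${\cal C}_\tau$ these are the functionals of $(g,u_\pm)$ invariant under constant pairs, so they miss at most $2\dim H$ zero modes. Since~\eqref{Pairs} preserves $\Omega$, the WZW bracket of two neutral functionals is neutral. They are gauge invariant for every $\tau$, and so their bracket in the gauged theory is the restriction of the WZW bracket to ${\cal C}_\tau$. But $D_{\tau'\tau}$ moves each point along its orbit under~\eqref{Pairs}. Hence, for neutral $F_1$ and $F_2$,
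\begin{equation}
F_a\circ D_{\tau'\tau}=F_a\,,\qquad \{F_1,F_2\}_{\tau'}\circ D_{\tau'\tau}=\{F_1,F_2\}_\tau\,.
\label{Poisson}
\end{equation}
The omission of zero modes is the usual one: abelian T-duality also fixes the dual field only up to a constant. Eqs.~\eqref{Dual}, \eqref{Canon} and~\eqref{Poisson} establish that
\begin{equation}
S^{\{\tau\}}\;\xrightarrow{\ \text{T-duality}\ }\;S^{\{\tau'\}}\qquad\text{for all admissible }\tau,\tau',
\label{All}
\end{equation}
with the same potential on both sides.

\section{On-shell T-duality.}
\label{On}

The equations of motion of~\eqref{Action} imply that the gauge field is flat~\cite{HSG,MIR}. On Minkowski space we can then write $A_\pm=-\partial_\pm W\,W^{-1}$, and the remaining equations say that $g=W^{-1}h\,\tau(W)$ solves the non-abelian affine Toda system
\begin{gather}
\partial_-u_+=[\Lambda_+,g^{-1}\Lambda_-g]\,,\qquad \Ph u_\pm=0\,,\nonumber\\
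u_+=g^{-1}\partial_+g\,,\qquad u_-=-\partial_-g\,g^{-1}.
\label{EOM}
\end{gather}
A gauge transformation that depends only on $t$ sets $W(t,x_0)=1$, and then $W$ is the Wilson line of section~\ref{Off} at all times. Consequently, $D_{\tau'\tau}$ sends the solution $Wg\,\tau(W)^{-1}$ of $S^{\{\tau\}}$ to the solution $Wg\,\tau'(W)^{-1}$ of $S^{\{\tau'\}}$. This is the massive version of the correspondence found in~\cite{BS}.

\section{Examples.}
\label{Examples}

\subsection{Models where $H$ has a $U(1)$ factor.}

Let $T$ generate a $U(1)$ factor, and let $\tau'=\tau\sigma_T$, where $\sigma_T$ is the reflection that reverses $T$. Following~\cite{MIR}, write $h=\ex{\phi_LT}h_0\,\ex{\phi_R\tau T}$ and $\phi=\phi_L+\phi_R$. If $a_xT$ is the component of $A_x$ along $T$, the corresponding factor of $W$ is $\ex{yT}$ with $\partial_xy=-a_x$. Then~\eqref{Dual} reads $h^{\rm D}=\ex{\phi_LT}h_0\,\ex{-(\phi_R+2y)\tau'T}$, and
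\begin{equation}
\partial_x\phi^{\rm D}=\partial_x(\phi_L-\phi_R)+2a_x=\frac{4\pi}{k}\,\Pi_\phi\,,
\end{equation}
where $\Pi_\phi$ is the momentum computed in section~4 of~\cite{MIR}. Exchanging $\tau$ and $\tau'$ gives $\partial_x\phi=(4\pi/k)\Pi_{\phi^{\rm D}}$. So the canonical transformation of that paper is a particular case of~\eqref{Dual}.

\subsection{The $SO(5)/SO(4)$ model.}

The theory associated with the sphere $S^5$ has $G=SO(5)$, with $H=SO(4)$ the stabiliser of the first basis vector, and $V=-\lambda h_{11}$ up to a constant~\cite{BPS}. Here $H$ has no $U(1)$ factor. Conjugation by $\kappa={\rm diag}(-1,-1,1,1,1)$ defines an outer automorphism $\tau_0$ of $H$, of the type considered in~\cite{BS}. The change of variables $h\to\kappa h$, $A_\pm\to\kappa A_\pm\kappa$ turns $S^{\{\tau_0\}}$ into $S^{\{I\}}$ and reverses the sign of $h_{11}$. Together with~\eqref{All}, this shows that the vector gauged model is self-dual under $\lambda\to-\lambda$, just like the CSG model.

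\subsection{The HSG models.}
\label{HSGex}

From now on $G$ is compact and simple, and $H$ is a maximal torus. For $\lambda\in\mathbb R^r$, we denote by $\hat\lambda$ the Hermitian Cartan generator whose eigenvalue on a vector of weight $\omega$ is $\lambda\cdot\omega$. The form is normalised by $(i\hat\lambda,i\hat\lambda')=\lambda\cdot\lambda'$, with long roots of squared length~2. The couplings are $\Lambda_\pm=i\hat\lambda_\pm$, where $\lambda_\pm$ are not orthogonal to any root.

Choose the simple roots so that $\lambda_+$ is in the fundamental Weyl chamber. The phases are labelled by the Weyl transformation $\sigma$ that takes $\lambda_-$ to that chamber. Multiplying $h$ on the left by a suitable constant replaces $(\tau,\lambda_-)$ by $(\tau\sigma^{-1},\sigma\lambda_-)$~\cite{MIR,MIR2}. By~\eqref{All}, all the gaugings and all the phases are therefore T-dual to each other. In particular, the two candidate theories found in~\cite{MIR2} for $SU(n)$, $n\geq5$, and $E_6$ are classically equivalent, in the same sense as the theories related by reflections.

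\section{Bounds and solitons in the HSG theories.}
\label{HSGsec}

According to section~\ref{HSGex}, we cover every gauging and every phase by working with $(g,u_\pm)$ and taking both $\lambda_+$ and $\lambda_-$ inside the fundamental chamber. We may assume that $G$ is simply connected, since $g$ always lifts to the universal cover. By a finite energy configuration we mean a locally absolutely continuous $g(x)$ and two currents that satisfy~\eqref{Red}, with $u_\pm\in L^2(\mathbb R)$ and $V(g)\in L^1(\mathbb R)$. No other boundary condition is imposed.

\subsection{The energy in terms of the fundamental representations.}

Let $\omega_j$ be the fundamental weights and $\alpha_j^\vee=2\alpha_j/\alpha_j^2$ the simple co-roots, and write
\begin{equation}
\lambda_\pm=\sum_ja_j^\pm\omega_j\,,\qquad a_j^\pm=\lambda_\pm\cdot\alpha_j^\vee>0\,,\qquad \mu_j=\sqrt{a_j^+a_j^-}\,.
\end{equation}
Linearising~\eqref{EOM} gives the masses $m_\alpha^2=4(\alpha\cdot\lambda_+)(\alpha\cdot\lambda_-)$, so that $\mu_j=m_{\alpha_j}/\alpha_j^2$. Let $\ket j$ be a unit highest weight vector of the $j$-th fundamental representation. Our basic variables are the matrix elements
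\begin{equation}
\Delta_j=\bra jg\ket j\,,
\end{equation}
which are familiar from the solution of the Toda equations~\cite{LS}. They take values in the unit disc. All of them have modulus one if, and only if, $g$ preserves every highest weight line, which means that $g\in H$. Restricted to $H$, they provide an isomorphism with $U(1)^r$.

In the $j$-th representation, consider the operators
\begin{equation}
N_j^\pm=\lambda_\pm\cdot\omega_j-\hat\lambda_\pm\,.
\end{equation}
They annihilate $\ket j$ and are strictly positive on its orthogonal complement, where their inverses will be taken. Thus, there are constants $c,c'>0$ such that
\begin{equation}
V_j^\pm\equiv\bra jg^{\pm1}N_j^\pm g^{\mp1}\ket j\quad\text{satisfies}\quad
c\bigl(1-|\Delta_j|^2\bigr)\leq V_j^\pm\leq c'\bigl(1-|\Delta_j|^2\bigr).
\label{Comp}
\end{equation}
The bound rests on the fact that the potential and the kinetic energy both split into one piece for each simple root:
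\begin{gather}
V(g)=\sum_ja_j^-V_j^+=\sum_ja_j^+V_j^-\,,\label{SplitV}\\
\tfrac12|u|^2=\sum_ja_j^\pm\,\bigl\|(N_j^\pm)^{-1/2}u\ket j\bigr\|^2\qquad\text{for all }u\in\gh^\perp.\label{SplitU}
\end{gather}

These identities can be proved as follows. For $X\in\ggo$, only the Cartan component contributes to $\bra jX\ket j$, and so $\bra jX\ket j=i\,(i\hat\omega_j,X)$. Hence $V_j^+=\lambda_+\cdot\omega_j-(i\hat\omega_j,g\Lambda_+g^{-1})$. Multiplying by $a_j^-$ and summing gives~\eqref{Pot}. The second form of~\eqref{SplitV} follows by exchanging $\lambda_+\leftrightarrow\lambda_-$ and $g\leftrightarrow g^{-1}$.

For~\eqref{SplitU}, normalise the step operators by $E_\beta^\dagger=E_{-\beta}$ and $[E_\beta,E_{-\beta}]=\hat\beta$. Then $u=\sum_{\beta>0}(u_\beta E_{-\beta}-u_\beta^*E_\beta)$ has $|u|^2=2\sum_{\beta>0}|u_\beta|^2$, and $u\ket j=\sum_{\beta>0}u_\beta E_{-\beta}\ket j$. The vectors $E_{-\beta}\ket j$ are orthogonal to each other and to $\ket j$. Their squared norm is $\beta\cdot\omega_j$, and $N_j^\pm$ acts on them as $\beta\cdot\lambda_\pm$. So the right-hand side of~\eqref{SplitU} equals
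\[
\sum_{\beta>0}|u_\beta|^2\;\frac{\sum_ja_j^\pm\,\beta\cdot\omega_j}{\beta\cdot\lambda_\pm}=\sum_{\beta>0}|u_\beta|^2\,.
\]

\subsection{Bogomol'nyi-like bounds in the HSG models.}
\label{Bounds}

Since $u_+\ket j$ is orthogonal to $\ket j$, the number $\bra jgu_+\ket j$ is the scalar product of $(N_j^+)^{1/2}g^{-1}\ket j$ and $(N_j^+)^{-1/2}u_+\ket j$, and similarly for $\bra ju_-g\ket j$. The Cauchy-Schwarz inequality, with~\eqref{SplitV} and~\eqref{SplitU}, then gives
\begin{equation}
\sum_j\mu_j\bigl|\bra jgu_+\ket j\bigr|\leq|u_+|\sqrt{V/2}\,,\qquad
\sum_j\mu_j\bigl|\bra ju_-g\ket j\bigr|\leq|u_-|\sqrt{V/2}\,.
\label{Point}
\end{equation}
Let $\ell_j=\int dx\,|\partial_x\Delta_j|$ be the length of the curve traced by $\Delta_j$ in the disc, and set $v^2=2\int dx\,V$. By~\eqref{Red}, $\partial_x\Delta_j=\bra jgu_++u_-g\ket j$. Integrating~\eqref{Point} and using the Cauchy-Schwarz inequality twice more,
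\begin{equation}
\sum_j\mu_j\ell_j\leq\tfrac12\bigl(\|u_+\|_2\,v+v\,\|u_-\|_2\bigr)
\leq\tfrac12\sqrt{\bigl(\|u_+\|_2^2+v^2\bigr)\bigl(v^2+\|u_-\|_2^2\bigr)}=\frac\pi k\,M\,.
\label{Length}
\end{equation}

In particular, each $\Delta_j$ has limits at $x=\pm\infty$. They have modulus one, by~\eqref{Comp} and the integrability of $V$. These limits single out one element of $H$ at each end, and since $G$ is compact $g$ converges to it. We define the charge $\varphi=(\varphi_1,\ldots,\varphi_r)$ by
\begin{equation}
g(-\infty)\,g(+\infty)^{-1}=\exp\Bigl(2i\sum_j\varphi_j\hat\alpha_j^\vee\Bigr),\qquad 0\leq\varphi_j<\pi\,.
\label{Charge}
\end{equation}
It is invariant under constant pairs, which we use to set $g(+\infty)=1$. Then $\Delta_j$ runs from $\ex{2i\varphi_j}$ to $1$, and $\ell_j$ is at least the length $2\sin\varphi_j$ of the chord that joins these points. Since $E\geq M$, eq.~\eqref{Length} yields
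\begin{equation}
E\geq M\geq\frac{2k}{\pi}\sum_j\mu_j\sin\varphi_j=M(\varphi)\,,
\label{Bound}
\end{equation}
which is~\eqref{Main}.

The charge is conserved. Indeed, for a solution of~\eqref{EOM} we have $\partial_t\Delta_j=\bra jgu_+-u_-g\ket j$, which by~\eqref{Point} is bounded by a multiple of $\cal H$. If the energy is finite, $\Delta_j(t_2,x)-\Delta_j(t_1,x)$ is therefore integrable in $x$, and its limits at $\pm\infty$ must vanish.

The meaning of $\varphi$ depends on the gauging. For integrable $A_x$, eq.~\eqref{Dress} shows that~\eqref{Charge} equals
\begin{equation}
h(-\infty)\,h(+\infty)^{-1}\exp\Bigl((\tau-I)\int dx\,A_x\Bigr).
\end{equation}
For $\tau=I$ this is a pure kink charge. If $\tau-I$ is invertible, we can choose a gauge where $h(\pm\infty)=1$. Then $\varphi_j=\pi\,\omega_j\cdot Q/k$ modulo $\pi$, where $i\hat Q=\frac k{2\pi}\int dx\,\Ph(J_++J_-)$ is the Noether charge of $h\to\gamma h\gamma^{-1}$. For $G=SU(2)$ these two cases of~\eqref{Bound} are the two bounds of~\cite{MIR}.

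To find when the bound is saturated, introduce
\begin{equation}
z_j=\sqrt{a_j^-/a_j^+}\;\ex{i\varphi_j}\,,\qquad s_j=-{\rm Im}\bigl(\ex{-i\varphi_j}\Delta_j\bigr)\,,
\label{zs}
\end{equation}
and the vectors $R_j^\pm=(N_j^\pm)^{-1/2}\bigl(u_\pm+iz_j^{\pm1}N_j^\pm g^{\mp1}\bigr)\ket j$. Expanding their norms with the help of~\eqref{SplitV} and~\eqref{SplitU},
\begin{align*}
\sum_ja_j^+\|R_j^+\|^2&=\tfrac12|u_+|^2+V+2\sum_j\mu_j\,{\rm Im}\bigl(\ex{-i\varphi_j}\bra jgu_+\ket j\bigr),\\
\sum_ja_j^-\|R_j^-\|^2&=\tfrac12|u_-|^2+V+2\sum_j\mu_j\,{\rm Im}\bigl(\ex{-i\varphi_j}\bra ju_-g\ket j\bigr).
\end{align*}
Their sum exhibits the energy density as squares plus a total derivative,
\begin{equation}
{\cal H}=\frac k{2\pi}\sum_j\Bigl(a_j^+\|R_j^+\|^2+a_j^-\|R_j^-\|^2\Bigr)+\frac k\pi\,\partial_x\sum_j\mu_js_j\,.
\label{Squares}
\end{equation}
Since $s_j(\pm\infty)=\pm\sin\varphi_j$, the last term integrates to $M(\varphi)$. Therefore, a configuration of charge $\varphi$ with $g(+\infty)=1$ has $E=M(\varphi)$ if, and only if, it solves the first order equations
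\begin{equation}
u_\pm\ket j=-i\,z_j^{\pm1}N_j^\pm\,g^{\mp1}\ket j\,,\qquad j=1,\ldots,r\,.
\label{First}
\end{equation}

\subsection{Solutions that saturate the bound.}
\label{Saturate}

For $r>1$ the system~\eqref{First} is overdetermined. Nevertheless, for every $\varphi$ there is a smooth solution of~\eqref{EOM} with charge $\varphi$ and $E=M(\varphi)$. We will construct it by the dressing method~\cite{DRESS}, with poles at the points $z_j$.

We need the Iwasawa decomposition of loop groups~\cite[chapter~8]{PS}, which we state for the circle $\mathbb R\cup\{\infty\}$. Every smooth loop in the complexification $G_{\mathbb C}$ is uniquely the product of a loop in $G$ that equals $1$ at $\infty$ and a loop that extends to a holomorphic map from the upper half-plane to $G_{\mathbb C}$. Both factors depend smoothly on the original loop.

First, we specify the poles. Let $S=\{j\mid\varphi_j\neq0\}$, so that ${\rm Im}\,z_j>0$ for $j\in S$. Divide $S$ into clusters $C$, defined as the maximal connected subsets of the Dynkin diagram on which $z_j$ takes a constant value $z_C$. Generically, each cluster is a single node. As $C$ is connected, $\sum_{j\in C}\alpha_j^\vee$ is the co-root of a positive root $\beta_C$. Put $F_C=E_{-\beta_C}$. The number $\omega_j\cdot\beta_C^\vee$ is $1$ for $j\in C$ and $0$ otherwise, so that
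\begin{equation}
F_C\ket j\neq0\iff j\in C\,,\qquad F_C^2\ket j=0\,.
\label{Nil}
\end{equation}
Different clusters with the same $z_C$ are not adjacent, and their $F_C$ commute. Let $\Psi_0(z)=\exp(-zx_+\Lambda_+-z^{-1}x_-\Lambda_-)$ and, for each point $w$ of the set $\{z_C\}$, define
\begin{equation}
X_w(z)=\sum_{z_C=w}c_C\,\Psi_0(z)F_C\Psi_0(z)^{-1},\qquad e_w(z)=\exp\frac{X_w(z)}{z-w}\,,
\end{equation}
where the $c_C$ are arbitrary non-zero constants. Notice that $\Psi_0^{-1}e_w\Psi_0$ does not depend on $x_\pm$. Each term of $X_w(z)$ is a multiple of $F_C$, so replacing $X_w(z)$ by $X_w(w)$ changes $e_w$ only by a factor holomorphic at $w$.

Next, we combine these local data into the loop
\begin{equation}
\nu(z)=\exp\sum_w\frac{f_w(z)\,X_w(w)}{z-w}\,,
\end{equation}
where $f_w$ is a polynomial in $(z+i)^{-1}$ such that $f_w-\delta_{ww'}$ vanishes to high order at every $w'$. The exponent lies in the nilpotent algebra spanned by the lowering operators, where the exponential is a polynomial map. Hence, if the order is high enough, $\nu e_w^{-1}$ is holomorphic and invertible at $w$. The Iwasawa decomposition of $\nu^{-1}$ provides
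\begin{equation}
\chi(z)=b(z)\,\nu(z)\,,\qquad \chi(z)\in G\ \text{ for real }z\,,\qquad\chi(\infty)=1\,,
\end{equation}
with $b$ holomorphic and invertible in the upper half-plane, and everything smooth in $x_\pm$. The reflection $\chi(z)=\bigl(\chi(z^*)^\dagger\bigr)^{-1}$ extends $\chi$ to a rational function with poles only at the points $w$ and $w^*$. We define $g\in G$ and $\chi_0,\chi_\infty\in\ggo$ by its expansions at $0$ and $\infty$,
\begin{equation}
\chi=g^{-1}(1+z\chi_0+\cdots)\,,\qquad \chi=1+z^{-1}\chi_\infty+\cdots\,.
\end{equation}

Let us check that $g$ solves~\eqref{EOM}. Near $w$, the function $\Psi=\chi\Psi_0$ is the product of the holomorphic invertible factor $\chi e_w^{-1}\Psi_0$ and the $x_\pm$-independent factor $\Psi_0^{-1}e_w\Psi_0$. Thus, the rational functions $\partial_\pm\Psi\,\Psi^{-1}$ are regular at $w$. They are anti-Hermitian for real $z$, and hence also regular at $w^*$. Liouville's theorem then fixes them in terms of their behaviour at $0$ and $\infty$:
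\begin{align}
\partial_+\Psi\,\Psi^{-1}&=\partial_+\chi\,\chi^{-1}-z\,\chi\Lambda_+\chi^{-1}=-z\Lambda_+-[\chi_\infty,\Lambda_+]\,,\nonumber\\
\partial_-\Psi\,\Psi^{-1}&=\partial_-\chi\,\chi^{-1}-z^{-1}\chi\Lambda_-\chi^{-1}=-z^{-1}g^{-1}\Lambda_-g\,.
\label{Lax}
\end{align}
The terms of order $z^0$ at $z=0$ give
\begin{equation}
u_+=[\chi_\infty,\Lambda_+]\,,\qquad u_-=[\chi_0,\Lambda_-]\,.
\label{uchi}
\end{equation}
So $\Ph u_\pm=0$, and the compatibility condition of~\eqref{Lax} is the remaining equation in~\eqref{EOM}.

Now consider the vector $\chi(z)\ket j$. By~\eqref{Nil}, in the upper half-plane it has exactly one pole if $j\in S$, which is simple and located at $z_j$, and no pole if $j\notin S$. In the lower half-plane it is the adjoint of $\bra j\chi(z^*)^{-1}=\bra jb(z^*)^{-1}$, where we have used $\bra j\nu^{-1}=\bra j$. So it has neither poles nor zeros there. Its values at $0$ and $\infty$ then determine it:
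\begin{equation}
\chi(z)\ket j=\frac{z-z_j\,g^{-1}}{z-z_j}\,\ket j\,.
\label{Linear}
\end{equation}
For $j\notin S$ the vector is constant, so $g\ket j=\ket j$ and~\eqref{Linear} holds trivially. Expanding, we get $\chi_\infty\ket j=z_j(1-g^{-1})\ket j$ and $\chi_0\ket j=z_j^{-1}(1-g)\ket j$. Since $[X,\Lambda_\pm]\ket j=iN_j^\pm X\ket j$ for any $X$, eq.~\eqref{uchi} implies the first order equations~\eqref{First}.

It remains to compute the charge. For $j\notin S$ we have $\Delta_j=1$. For $j\in S$, the vector~\eqref{Linear} has unit norm for real $z$, which requires ${\rm Re}(\ex{-i\varphi_j}\Delta_j)=\cos\varphi_j$. Therefore,
\begin{equation}
\Delta_j=\ex{i\varphi_j}(\cos\varphi_j-is_j)\,,\qquad 1-|\Delta_j|^2=\sin^2\varphi_j-s_j^2\,,
\end{equation}
and $\Delta_j$ lies on the chord between $\ex{2i\varphi_j}$ and $1$. It never reaches the end points: if $\Delta_j=1$ the vector~\eqref{Linear} would have no pole, and if $\Delta_j=\ex{2i\varphi_j}$ it would vanish at $z_j^*$. Finally, \eqref{First} and~\eqref{Comp} give
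\begin{equation}
\partial_xs_j=|z_j|\,V_j^++|z_j|^{-1}V_j^-\geq2c\,\bigl(\sin^2\varphi_j-s_j^2\bigr)>0\,.
\end{equation}
Hence $s_j\to\pm\sin\varphi_j$ as $x\to\pm\infty$. The pointwise identity~\eqref{Squares} now shows that $E=M(\varphi)$, and the limits of the $\Delta_j$ show that the charge is $\varphi$. We conclude that
\begin{equation}
\min\,\{E\mid\text{charge}=\varphi\}=M(\varphi)\qquad\text{for every }\varphi\,.
\label{Sharp}
\end{equation}

\subsection{Stability of the HSG solitons.}

The solitons of~\cite{FPM} are CSG solitons embedded in the $SU(2)$ subgroup associated with a positive root $\beta$, and depend on an angle $\vartheta\in(0,\pi)$. If $\beta^\vee=\sum_jp_j\alpha_j^\vee$, their charge is $\varphi_j=p_j\vartheta$ modulo $\pi$ and their mass is
\begin{equation}
M_\beta(\vartheta)=\frac{2k}\pi\sqrt{\textstyle\bigl(\sum_jp_ja_j^+\bigr)\bigl(\sum_jp_ja_j^-\bigr)}\;\sin\vartheta\,.
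\end{equation}
As in~\cite{FPM}, we use that the square root is at least $\sum_jp_j\mu_j$, and that $p\sin\vartheta>|\sin p\vartheta|$ for $p\geq2$. It follows that a soliton at rest saturates~\eqref{Bound} exactly when all $p_j\leq1$ and $a_j^+/a_j^-$ is the same for all $j$ with $p_j=1$. By~\eqref{Sharp}, in all other cases it is not the ground state for its charge.

Simple roots always meet these conditions. Fix $\beta=\alpha_j$ and $\vartheta$, and let $\cal O$ be the set of configurations obtained from the soliton at rest by translations and constant pairs. We first show that $\cal O$ contains every minimiser with this charge.

Take a minimiser with $g(+\infty)=1$. By~\eqref{Length}, $\Delta_l=1$ for $l\neq j$, and $\Delta_j$ moves along its chord. The elements of $G$ that preserve the lines through all the $\ket l$, $l\neq j$, form the group generated by $H$ and the $SU(2)$ associated with $\alpha_j$. Those that fix the vectors themselves form just this $SU(2)$, so $g$ takes values there. After a translation, $s_j(0)=0$. This fixes the diagonal entries of the $2\times2$ matrix $g(0)$, and the phase of the off-diagonal ones can be adjusted by conjugation with $H$. By~\eqref{SplitU}, the equations~\eqref{First} determine $u_\pm$ as smooth functions of $g$. Then~\eqref{Red} is an ordinary differential equation, and $g(0)$ determines its solution. Hence the minimiser is unique up to symmetries.

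Next, we prove that these solitons are orbitally stable with respect to the distance
\begin{equation}
d=\sup_x\|g-g'\|+\|u_+-u_+'\|_2+\|u_--u_-'\|_2+\bigl\|\sqrt{V(g)}-\sqrt{V(g')}\bigr\|_2\,,
\end{equation}
where the first norm is taken in a faithful unitary representation. Namely, for each $\epsilon>0$ there is $\delta>0$ such that any finite energy solution that starts within distance $\delta$ of $\cal O$ stays within distance $\epsilon$ of $\cal O$ at all times. The perturbation is arbitrary: it may point out of the $SU(2)$ subgroup, and it may change all the charges.

We follow the compactness strategy of Cazenave and Lions~\cite{CL}. The energy and the charge~\eqref{Charge} are conserved, and both are continuous with respect to $d$. So it is enough to consider a sequence of configurations $(g_n,u_{n\pm})$ whose energies and charges tend to those of the soliton, and to show that a subsequence approaches $\cal O$.

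Normalise $g_n(+\infty)=1$. By~\eqref{Length}, $\ell_l\to0$ for $l\neq j$ and $\ell_j\to2\sin\vartheta$. Define $s_j$ by~\eqref{zs} with $\varphi_j=\vartheta$. For large $n$ it changes sign, and we translate so that $s_j(0)=0$. The currents are bounded in $L^2$, and then~\eqref{Red} makes the $g_n$ equicontinuous. Passing to a subsequence, $g_n\to g$ uniformly on bounded intervals and $u_{n\pm}\to u_\pm$ weakly in $L^2$. The limit satisfies~\eqref{Red}. By Fatou's lemma and the weak lower semicontinuity of the norm, its energy is at most $M_{\alpha_j}(\vartheta)$.

No charge is lost in the limit. Clearly $\Delta_l=1$ for $l\neq j$. For $x<y$, the convergence of $\ell_j$ implies
\[
|\ex{2i\vartheta}-\Delta_j(x)|+|\Delta_j(x)-\Delta_j(y)|+|\Delta_j(y)-1|\leq2\sin\vartheta\,,
\]
so $\Delta_j$ moves monotonically along the chord. It is at the midpoint for $x=0$, and its limits have modulus one because the energy is finite. Thus it covers the whole chord, and the limit has the charge of the soliton. By~\eqref{Bound} it is a minimiser, and so it belongs to $\cal O$.

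In particular, no energy is lost either. The $L^2$ norms of $u_{n+}$, $u_{n-}$ and $\sqrt{V(g_n)}$ must then converge separately to those of their weak limits, which makes the convergence strong. Finally, for large $L$ and $n$, the interval $|x|\leq L$ accounts for all but an arbitrarily small part of each length $\ell_l$. Outside it, every $\Delta_l(g_n)$ is therefore uniformly close to $\Delta_l(g(\pm\infty))$. These values single out the element $g(\pm\infty)$ of the compact group $G$, so $g_n$ is uniformly close to it. Hence $g_n\to g$ uniformly on $\mathbb R$ and $d\to0$, as required.

\subsection{Models with non-abelian $H$.}

The bound is not restricted to regular couplings. Suppose that $a_j^\pm>0$ for $j$ in a subset $K$ of the nodes, and that $a_j^\pm=0$ otherwise. Take $H$ to be the common centraliser of $\Lambda_\pm$, which is now non-abelian. For $j\in K$, the kernel of $N_j^\pm$ is still spanned by $\ket j$, because every other weight is obtained from $\omega_j-\alpha_j$ by subtracting simple roots. Moreover, $\gh^\perp$ only involves roots with $\beta\cdot\lambda_\pm\neq0$. Thus~\eqref{Comp}, \eqref{SplitV} and~\eqref{SplitU} hold with $j$ restricted to $K$. If the charge is defined by $\ex{2i\varphi_j}=\Delta_j(-\infty)/\Delta_j(+\infty)$ for $j\in K$, the derivations of~\eqref{Bound} and~\eqref{Sharp} go through unchanged. They give the exact minimum of the energy for fixed values of the abelian charges.

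\section{Conclusions}
\label{Conclu}

We have shown that the massive theories~\eqref{Action} associated with a given coset and potential are all T-dual to each other. The transformation~\eqref{Dual} exists for any $H$ and any two admissible automorphisms, and it reduces to the one in~\cite{MIR} when they differ by a reflection. It relates the two candidate HSG theories of~\cite{MIR2}, and it applies to models where $H$ has no abelian factor.

In the duality invariant variables, an HSG configuration defines $r$ curves in the unit disc, one for each fundamental representation. The mass controls a weighted sum of their lengths, and the charge fixes their end points. This gives the bound~\eqref{Main}, which is attained for all charges by solutions whose curves are straight chords. It also proves the classical stability of the simple root solitons, which are the states identified in~\cite{FPM} with the stable quantum particles.

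Some questions are not settled by these results. The duality does not match the zero modes, and so it does not identify the vacuum manifolds of different gaugings. We have not addressed the conjecture of~\cite{MIR} that the Weyl dualities are exact in the quantum theory. We have found which non-simple root solitons fail to minimise the energy, but have not studied their decay. Finally, for non-abelian $H$ it would be interesting to find a sharp bound that depends on the full conjugacy class of the kink charge, and not only on its abelian part.

\end{document}
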